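\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Essential centralizers]{Essential centralizers of\\ measure automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every abelian Polish group is the quotient of the centralizer of a measure preserving transformation $T$ by the closed group generated by $T$, where $T$ is prime, weakly mixing, and has simple spectrum. It follows that, for transformations with simple spectrum, these quotients are exactly the abelian Polish groups. We also show that commutativity cannot be replaced by any weaker system of group laws.
\end{abstract}

\maketitle

\section{Results}

Fix an atomless Borel probability measure $\mu$ on a standard Borel space. Let ${\rm Aut}(\mu)$ be the Polish group of invertible $\mu$-preserving transformations, identified when equal almost everywhere. Its topology is the strong operator topology on the associated Koopman operators. Two closed subgroups are attached to each $T\in{\rm Aut}(\mu)$, namely
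\[
\langle T\rangle_c={\rm closure}(\{T^n\colon n\in\mathbb Z\})\quad\hbox{and}\quad C(T)=\{S\in{\rm Aut}(\mu)\colon ST=TS\}.
\]
The first is central in the second. The Polish group
\[
EC(T)=C(T)/\langle T\rangle_c
\]
is called the {\em essential centralizer} of $T$.

This group is trivial for a generic $T$, by the work of Akcoglu, Chacon, and Schwartzbauer \cite{ACS}, and for every $T$ of rank one, by King's weak closure theorem \cite{Ki}. Its triviality is what allows Solecki \cite{So1} to place the flows and the elements of finite order that commute with a generic $T$ inside $\langle T\rangle_c$. For more on the generic case, see \cite{MT} and \cite{So2}. Here we ask which groups $EC(T)$ can be in general, and we settle the question for all abelian groups.

Recall that $T$ has {\em simple spectrum} if its Koopman operator generates a maximal abelian von Neumann algebra. Generic transformations and rank one transformations have this property, and it forces $C(T)$ to be abelian. A transformation $T$ is {\em prime} if, modulo null sets, the only $\sigma$-algebras $\mathcal A$ of measurable sets with $T\mathcal A=\mathcal A$ are the trivial one and the full one.

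Our main result is the following.

\begin{theorem}\label{T:main}
Let $A$ be an abelian Polish group. There is a prime, weakly mixing transformation $T\in{\rm Aut}(\mu)$ with simple spectrum such that $EC(T)$ is topologically isomorphic to $A$.
\end{theorem}

A {\em variety} of groups is the class of all groups satisfying a given set of laws. Isomorphisms in the next statement are topological.

\begin{corollary}\label{C:main}
\begin{enumerate}
\item[(i)] A topological group is isomorphic to $EC(T)$ for an ergodic $T$ with simple spectrum if and only if it is abelian and Polish.

\item[(ii)] Let $\mathcal V$ be a variety of groups. All Polish groups in $\mathcal V$ are isomorphic to essential centralizers if and only if all groups in $\mathcal V$ are abelian.

\item[(iii)] For each analytic equivalence relation $E$ on a Polish space, there is a Borel map $x\mapsto T_x$ from that space to the set of prime, weakly mixing transformations with simple spectrum such that
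\[
xEy\iff EC(T_x)\hbox{ is isomorphic to }EC(T_y).
\]
\end{enumerate}
\end{corollary}

Several classes of groups were realized earlier. Compact metrizable groups arise from compact extensions of transformations with minimal self-joinings; see del Junco and Rudolph \cite{JR}. Kwiatkowski and Lacroix \cite{KwL} prescribed the order of $EC(T)$ together with the rank of $T$. Further locally compact examples come from group actions with a simple $\mathbb Z$-subaction; see \cite{dJ} and \cite{Da}. Gaussian transformations with simple spectrum give quotients of groups of circle valued measurable functions; see \cite{LPT}. Theorem~\ref{T:main} puts no condition on $A$. It applies, for instance, to every separable Banach space, and to the groups of Herer and Christensen \cite{HC}, which have no non-trivial unitary representations. So $EC(T)$ need not inherit unitary representations from $C(T)$.

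The closest earlier result of this generality is the theorem of Gao and Pestov \cite{GP} that each abelian Polish group is a quotient of a closed subgroup of the unitary group. Theorem~\ref{T:main} strengthens it: the closed subgroup can be the full centralizer of a transformation $T$, with the kernel topologically generated by $T$ itself.

Point (ii) of Corollary~\ref{C:main} shows that the theorem fails already for nilpotent groups of class two. The obstruction is given in Lemma~\ref{L:obs}. We do not determine which non-abelian groups are essential centralizers. Point (iii) shows that essential centralizers are harder to classify than the transformations themselves, since, by \cite{KL}, there are analytic equivalence relations that are not Borel reducible to any orbit equivalence relation of a Polish group action, in particular not to conjugacy in ${\rm Aut}(\mu)$.

The transformation in Theorem~\ref{T:main} is the Poisson suspension of one element $z$ of a countable abelian group $\Gamma$ that acts on an infinite measure space and maps densely into $A$. The action is arranged so that an element of $\Gamma$ is close to a power of $z$ precisely when its image in $A$ is close to $0$. We use the following ideas of others. Covering $A$ by a group with a norm of $\ell_1$ type comes from \cite{GP}. The action is a $(C,F)$-action in the sense of del Junco \cite{dJ} and Danilenko \cite{Da}. Weak limits of powers were used to obtain Poisson suspensions with simple spectrum by Danilenko and Ryzhikov \cite{DR}. The passage from a transformation to its suspension follows Roy \cite{Ro} for the centralizer, and Parreau and Roy \cite{PR} for primeness. We give the arguments in the form in which we need them.

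\section{Proofs}

We fix an abelian Polish group $A$, written additively, and a compatible invariant metric on $A$ bounded by $1/2$. The distance from $a$ to $0$ is denoted by $|a|$. Let $D$ be the free abelian group of countably infinite rank, and put
\[
\Gamma=\mathbb Zz\oplus D,\qquad h(lz+d)=l\quad\hbox{for }l\in\mathbb Z,\ d\in D.
\]
Fix a homomorphism $p\colon\Gamma\to A$ with dense image and with $p(z)=0$.

We first construct an action of $\Gamma$. A triple $(d,r,j)$, where $d\in D$ and $r\geq2$, $j\geq0$ are integers, is called {\em admissible} if
\[
\big(j=0\hbox{ and }|p(d)|\leq1/r\big)\quad\hbox{or}\quad\big(j\geq1,\ d=0,\hbox{ and }r=3\big).
\]
Note that $(d,2,0)$ is admissible for every $d$. Let $(d_k,r_k,j_k)$, $k\geq1$, list the admissible triples, each infinitely often, and let $\gamma_k$, $k\geq1$, list $\Gamma$. We define finite sets $F_k\subseteq\Gamma$ by recursion, writing
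\[
\Delta_k=F_k-F_k\quad\hbox{and}\quad b_k=\max\{|h(g)|\colon g\in\Delta_k\}.
\]
Let $F_0=\{0\}$. Given $F_{k-1}$, put
\[
m_k=3(b_{k-1}+j_k)+1,\qquad v_k=m_kz+d_k,
\]
\[
c_k(i)=iv_k\ \hbox{ for }0\leq i\leq r_k-2,\qquad c_k(r_k-1)=(r_k-1)v_k+j_kz,
\]
\[
C_k=\{c_k(i)\colon0\leq i<r_k\},\qquad F_k=(\Delta_{k-1}+C_k)\cup\{\gamma_k\}.
\]
Then $0\in F_{k-1}\subseteq\Delta_{k-1}\subseteq F_k$, the union of the sets $F_k$ is $\Gamma$, and
\begin{equation}\label{E:incl}
v_k\in C_k\subseteq F_k,\qquad\Delta_{k-1}+C_k-C_k\subseteq\Delta_k.
\end{equation}
Since $m_k>2b_{k-1}$, the sets $\Delta_{k-1}+c$, $c\in C_k$, are pairwise disjoint.

Let $N_n=r_1\cdots r_n$, with $N_0=1$. Equip
\[
X_n=F_n\times C_{n+1}\times C_{n+2}\times\cdots
\]
with the product of the measure giving mass $1/N_n$ to each point of $F_n$ and the uniform probability measures on the sets $C_k$. The map
\[
(f,c_{n+1},c_{n+2},\dots)\mapsto(f+c_{n+1},c_{n+2},\dots)
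\]
is a measure preserving injection of $X_n$ into $X_{n+1}$, which we regard as an inclusion. The union $X=\bigcup_nX_n$ is a standard Borel space with an atomless $\sigma$-finite measure $\nu$. For $g\in\Gamma$ and $x=(f,c_{n+1},\dots)\in X_n$ with $g+f\in F_n$, let
\[
gx=(g+f,c_{n+1},\dots).
\]
This does not depend on $n$. The condition $g+f\in F_n$ holds whenever $x\in X_{n-1}$ and $-g\in F_{n-1}$, and hence for all large $n$. We obtain a $\nu$-preserving action of $\Gamma$ on $X$.

For $f\in F_n$, let $[f]_n$ be the set of points of $X_n$ with first coordinate $f$. For $g\in\Delta_n$, the set $g[0]_n$ is the union of the sets $[g+c]_{n+1}$, $c\in C_{n+1}$. Consequently,
\begin{equation}\label{E:disj}
\hbox{the sets }g[0]_n,\ g\in\Delta_n,\hbox{ are pairwise disjoint.}
\end{equation}

Let $H=L_2(\nu,\mathbb C)$. Let $U_g$ be the unitary operator on $H$ with $U_g1_B=1_{gB}$, and put $U=U_z$. The vectors
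\[
e_{n,f}=\sqrt{N_n}\,1_{[f]_n},\qquad f\in F_n,
\]
are orthonormal. Let $H_n$ be their span and $Q_n$ the orthogonal projection onto $H_n$. We have
\[
e_{k-1,f}=r_k^{-1/2}\sum_{c\in C_k}e_{k,f+c},
\]
so the spaces $H_n$ increase, and $Q_n\to I$ strongly. Let $R_n(g)$ be the operator that vanishes on $H_n^\perp$, sends $e_{n,f}$ to $e_{n,f+g}$ if $f+g\in F_n$, and sends $e_{n,f}$ to $0$ otherwise. Thus, $\|R_n(g)\|\leq1$, $R_n(0)=Q_n$, and $R_n(g)\neq0$ precisely when $g\in\Delta_n$.

The first lemma contains all the computations with the action that we will need.

\begin{lemma}\label{L:comp}
\begin{enumerate}
\item[(i)] If $g\in\Delta_n$, then $Q_nU_gQ_n=R_n(g)$.

\item[(ii)] Let $(d,r,j)$ be admissible. As $k\to\infty$ along the indices with $(d_k,r_k,j_k)=(d,r,j)$, we have
\[
U_{v_k}\to\frac{r-2}{r}I+\frac1rU^{-j}\quad\hbox{weakly.}
\]

\item[(iii)] If $\|Q_nU_gQ_n\|>2/3$, then there are $u\in\Delta_n$ and integers $a_k$, $k>n$, all but finitely many equal to $0$, such that $|a_k|<r_k$, $a_kv_k\in C_k-C_k$,
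\[
g=u+\sum_{k>n}a_kv_k,\quad\hbox{and}\quad Q_nU_gQ_n=\prod_{k>n}\Big(1-\frac{|a_k|}{r_k}\Big)\,R_n(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing matrix entries in the basis $(e_{k-1,f})$, we get, for all $g\in\Gamma$,
\begin{equation}\label{E:step}
Q_{k-1}R_k(g)Q_{k-1}=\frac1{r_k}\sum_{0\leq i,i'<r_k}R_{k-1}\big(g+c_k(i)-c_k(i')\big).
\end{equation}
If the summand indexed by $(i,i')$ is non-zero, then $g+c_k(i)-c_k(i')\in\Delta_{k-1}$, so
\begin{equation}\label{E:sep}
|h(g)-(i'-i)m_k|\leq b_{k-1}+j_k<m_k/3.
\end{equation}
Hence all non-zero summands have the same value of $i'-i$.

(i) If $k>n$, then $g\in\Delta_{k-1}$, and \eqref{E:sep} forces $i'=i$. So the right-hand side of \eqref{E:step} equals $R_{k-1}(g)$. By induction, $Q_nR_k(g)Q_n=R_n(g)$ for all $k\geq n$. For large $k$, the operators $R_k(g)$ and $U_g$ agree on $H_n$.

(ii) For $g=v_k$, inequality \eqref{E:sep} forces $i'=i+1$. By \eqref{E:incl}, (i), and \eqref{E:step},
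\[
Q_{k-1}U_{v_k}Q_{k-1}=\frac{r-2}{r}R_{k-1}(0)+\frac1rR_{k-1}(-jz).
\]
For large $k$, we have $R_{k-1}(-jz)=Q_{k-1}U^{-j}Q_{k-1}$ by (i), and the conclusion follows.

(iii) Choose $K\geq n$ with $g\in\Delta_K$, and put $a_k=0$ for $k>K$. We define $a_K,\dots,a_{n+1}$ in turn so that, for $l=K,\dots,n$,
\[
Q_lU_gQ_l=\prod_{k>l}\Big(1-\frac{|a_k|}{r_k}\Big)\,R_l(u_l),\quad\hbox{where }u_l=g-\sum_{k>l}a_kv_k.
\]
For $l=K$, this is (i). Assume it holds for some $l>n$. Since $H_n\subseteq H_{l-1}$, the operator $Q_{l-1}R_l(u_l)Q_{l-1}$ has norm greater than $2/3$. Expand it using \eqref{E:step}, and let $a_l$ be the common value of $i'-i$ for the non-zero summands. Exactly $r_l-|a_l|$ pairs $(i,i')$ have this difference, so $1-|a_l|/r_l>2/3$. If $j_l\geq1$, then $r_l=3$, and therefore $a_l=0$. Thus, in all cases, $c_l(i')-c_l(i)=a_lv_l$ for each of these pairs. This gives the formula for $l-1$. Finally, $u=u_n$ belongs to $\Delta_n$ since $R_n(u)\neq0$.
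\end{proof}

The next lemma will be used for primeness. It says that a single non-zero vector detects convergence to the identity.

\begin{lemma}\label{L:rig}
Let $\xi\in H$ be non-zero. If $U_{g_i}\xi\to\xi$, then $U_{g_i}\to I$ strongly.
\end{lemma}

\begin{proof}
Assume $\|\xi\|=1$. Let $0<\epsilon<1/3$, and let $n$ be any index with $\|\xi-Q_n\xi\|<\epsilon/3$. For each fixed $s$, we have $U_{2^sg_i}\xi\to\xi$. So, if $i$ is large and $g=g_i$, then
\[
\|Q_nU_{2^sg}Q_n\|>1-\epsilon\quad\hbox{for }0\leq s\leq|\Delta_n|.
\]
Lemma~\ref{L:comp}(iii) gives expansions $2^sg=u_s+\sum_{k>n}a_{s,k}v_k$ with $u_s\in\Delta_n$. By \eqref{E:incl}, the partial sum $u_s+\sum_{n<k<l}a_{s,k}v_k$ belongs to $\Delta_{l-1}$ for each $l>n$.

Fix $s<|\Delta_n|$. Suppose that $a_{s+1,l}\neq2a_{s,l}$ for some $l$, and take the largest such $l$. Comparing the expansion of $2^{s+1}g$ with twice the expansion of $2^sg$ and applying $h$, we get $m_l\leq3b_{l-1}$, which is false. So no such $l$ exists, and $u_{s+1}=2u_s$.

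It follows that $2^su_0\in\Delta_n$ for $0\leq s\leq|\Delta_n|$. Two of these elements coincide, and $\Gamma$ is torsion free, so $u_0=0$. Therefore, $Q_nU_gQ_n=\theta Q_n$ with $\theta>1-\epsilon$. This means that $\|U_{g_i}\eta-\eta\|^2<2\epsilon$ for all unit vectors $\eta\in H_n$ and all large $i$. Since $\epsilon$ can be taken arbitrarily small and $n$ arbitrarily large, the lemma follows.
\end{proof}

Call a bounded operator $W$ on $H$ {\em sub-Markov} if $W\xi\geq0$ and $\int W\xi\,d\nu\leq\int\xi\,d\nu$ for every integrable $\xi\in H$ with $\xi\geq0$.

\begin{lemma}\label{L:wc}
Let $W$ be a sub-Markov operator commuting with all $U_g$, $g\in\Gamma$.
\begin{enumerate}
\item[(i)] If $W$ is unitary, then $W$ is a strong limit of operators $U_g$.

\item[(ii)] If $W$ is an orthogonal projection, then $W=0$ or $W=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\Delta_n$, put
\[
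w_n(g)=\langle We_{n,0},U_ge_{n,0}\rangle=N_n\int_{g[0]_n}W1_{[0]_n}\,d\nu.
\]
These numbers are non-negative, and $\sum_{g\in\Delta_n}w_n(g)\leq1$ by \eqref{E:disj}. As $W$ commutes with the action, $\langle We_{n,f},e_{n,f'}\rangle=w_n(f'-f)$ for $f,f'\in F_n$. By Lemma~\ref{L:comp}(i), this says that
\[
Q_nWQ_n=Q_nW_nQ_n,\quad\hbox{where }W_n=\sum_{g\in\Delta_n}w_n(g)U_g.
\]
Since $\|W_n\|\leq1$ and $Q_n\to I$ strongly, $W_n\to W$ weakly.

(i) Let $\xi_1,\dots,\xi_s$ be unit vectors. Then
\[
\sum_{g\in\Delta_n}w_n(g)\sum_{i\leq s}{\rm Re}\,\langle U_g\xi_i,W\xi_i\rangle\to s.
\]
So there are $g_n\in\Delta_n$ with $\sum_i{\rm Re}\,\langle U_{g_n}\xi_i,W\xi_i\rangle\to s$. It follows that $U_{g_n}\xi_i\to W\xi_i$ for each $i$.

(ii) Assume $W\neq0$, and let $\xi=W\xi$ be a unit vector. From $\langle W_n\xi,\xi\rangle\to1$, we get
\[
\sum_gw_n(g)\to1\quad\hbox{and}\quad\sum_gw_n(g)\|U_g\xi-\xi\|^2\to0.
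\]
Let $\eta\in H$ and $\epsilon>0$. By Lemma~\ref{L:rig}, there is $\delta>0$ such that $\|U_g\xi-\xi\|<\delta$ implies $\|U_g\eta-\eta\|<\epsilon$. The total weight $w_n$ of the elements $g$ with $\|U_g\xi-\xi\|<\delta$ tends to $1$, so $\limsup_n\|W_n\eta-\eta\|\leq\epsilon$. Thus, $W_n\to I$ strongly, and $W=I$.
\end{proof}

We turn to spectral properties. Let $H^{\odot n}$ be the $n$-th symmetric tensor power of $H$, with $H^{\odot0}=\mathbb C$. A contraction $W$ on $H$ induces the operator
\[
\widetilde W=\bigoplus_{n\geq0}W^{\odot n}\quad\hbox{on}\quad\bigoplus_{n\geq0}H^{\odot n}.
\]
On contractions, the map $W\mapsto\widetilde W$ is continuous for the weak operator topologies and for the strong ones.

\begin{lemma}\label{L:spec}
\begin{enumerate}
\item[(i)] Each $U_g$ belongs to the von Neumann algebra generated by $U$.

\item[(ii)] The von Neumann algebra $\mathcal M$ generated by $\widetilde U$ is maximal abelian and contains the projection onto each $H^{\odot n}$. Moreover, $\widetilde U$ has no eigenvectors orthogonal to $H^{\odot0}$.
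\end{enumerate}
\end{lemma}

\begin{proof}
Applying Lemma~\ref{L:comp}(ii) to the triples $(d,2,0)$ and $(0,3,j)$, we see that the weak closure of the powers of $U$ contains the operators
\begin{equation}\label{E:lim}
\tfrac12U_{-d}\quad(d\in D)\qquad\hbox{and}\qquad\tfrac13(I+U^{-j})\quad(j\geq1).
\end{equation}
This proves (i).

(ii) By (i), the closed span of $\{U^le_{n,0}\colon l\in\mathbb Z\}$ contains $H_n$. So the projections $P_n$ onto these cyclic subspaces tend strongly to $I$. If $W$ and $W'$ commute with $U$, then $P_nWP_n$ and $P_nW'P_n$ commute with each other, since the restriction of $U$ to a cyclic subspace has abelian commutant. In the limit, $W$ and $W'$ commute. Thus, $U$ has simple spectrum, and we may identify it with multiplication by the variable $t$ on $L_2(\sigma)$, for a probability measure $\sigma$ on the circle $\mathbb T$. As $\frac12I$ is a weak limit of powers of $U$, the measure $\sigma$ has no atoms.

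Now $H^{\odot n}$ is the space of symmetric functions in $L_2(\sigma^n)$, and $\widetilde U$ acts on it as multiplication by $t_1\cdots t_n$. For $n\geq1$, this function has atomless distribution, which gives the last assertion of the lemma.

By \eqref{E:lim} with $d=0$, the algebra $\mathcal M$ contains the operator that equals $2^{-n}I$ on $H^{\odot n}$ for each $n$. Hence it contains the projection onto each $H^{\odot n}$. By \eqref{E:lim} again, the restriction of $\mathcal M$ to $H^{\odot n}$ contains the multiplications by the functions
\begin{equation}\label{E:fun}
t_1\cdots t_n\qquad\hbox{and}\qquad\prod_{i=1}^n(1+t_i^{-j})\quad(j\geq1).
\end{equation}
Let $\Omega\subseteq\mathbb T^n$ consist of the tuples with $t_1^{l_1}\cdots t_n^{l_n}\neq1$ for all non-zero $(l_1,\dots,l_n)\in\mathbb Z^n$. This is a symmetric Borel set, and it has full $\sigma^n$-measure by Fubini's theorem.

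Suppose the functions \eqref{E:fun} take the same values at $s,t\in\Omega$. For $B\subseteq\{1,\dots,n\}$, write $t_B=\prod_{i\in B}t_i$, and define $s_B$ likewise. Then $\sum_Bs_B^{-j}=\sum_Bt_B^{-j}$ for all $j\geq1$. Geometric sequences with distinct non-zero ratios are linearly independent, so the numbers $s_B$ are a rearrangement of the numbers $t_B$. In particular, $s_i=t_{B_i}$ for some $B_i$, and $B_i\neq\emptyset$ as $s_i\neq1$. Since $s_1\cdots s_n=t_1\cdots t_n$ and $t\in\Omega$, the sets $B_1,\dots,B_n$ partition $\{1,\dots,n\}$. So they are singletons, and $s$ is a permutation of $t$.

Thus, the countably many Borel functions \eqref{E:fun} separate the points of the standard Borel space obtained from $\Omega$ by identifying tuples that differ by a permutation. They therefore generate its Borel $\sigma$-algebra. So the restriction of $\mathcal M$ to $H^{\odot n}$ contains the multiplications by all bounded symmetric Borel functions, and $\mathcal M$ is maximal abelian.
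\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We define $T$, find its centralizer, check that it is prime, and finally compute the quotient.

Let $Y$ be the standard Borel space of counting measures $\omega$ on $X$ that are finite on each $X_n$. Let $\mu$ be the law of the Poisson process with intensity $\nu$, and let $\mathbb E$ denote integration with respect to $\mu$. Each $g\in\Gamma$ acts on measures by push-forward, and this gives a $\mu$-preserving transformation $g_*$. Put
\[
T=z_*.
\]

We will use the following standard facts on Poisson processes; see \cite{LP1} and \cite{LP2}.

\smallskip

\noindent 1. The space $L_2(\mu)$ is the orthogonal sum of the spaces $K_n=I_n(H^{\odot n})$, $n\geq0$, where $I_n$ is the multiple Wiener--It\^o integral and $I_n/\sqrt{n!}$ is an isometry. Under the resulting identification, the Koopman operator of $g_*$ is $\widetilde{U_g}$. The space $K_0$ consists of the constants. For integrable $\xi\in H$, we have $I_1(\xi)(\omega)=\int\xi\,d\omega-\int\xi\,d\nu$. In particular, $K_1$ generates the $\sigma$-algebra of $Y$.

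\smallskip

\noindent 2. If $\Phi=I_n(\phi)$ with $n\geq1$, then, for $\nu\times\mu$-almost all $(x,\omega)$,
\[
\Phi(\omega+\delta_x)=\Phi(\omega)+nI_{n-1}(\phi(x,\cdot))(\omega).
\]

\smallskip

\noindent 3. (Mecke's formula) For a Borel function $\Psi\geq0$ on $Y$ and a Borel set $B\subseteq X$,
\[
\mathbb E\big[\Psi(\omega)\,\omega(B)\big]=\int_B\mathbb E\big[\Psi(\omega+\delta_x)\big]\,d\nu(x).
\]

\smallskip

By point 1 and Lemma~\ref{L:spec}(ii), $T$ is weakly mixing and has simple spectrum. In particular, $\mu$ is atomless, so it is isomorphic to the measure fixed in Section~1. Point 1 also gives
\begin{equation}\label{E:top}
(g_i)_*\to{\rm Id}\ \hbox{ in }{\rm Aut}(\mu)\iff U_{g_i}\to I\ \hbox{ strongly.}
\end{equation}

Let $J$ be a bounded operator on $L_2(\mu)$ that preserves non-negativity, fixes the constants, and commutes with the Koopman operator of $T$. By Lemma~\ref{L:spec}, $J$ leaves each $K_n$ invariant, and the operator $W$ on $H$ defined by
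\[
JI_1(\xi)=I_1(W\xi)
\]
commutes with $U$ and hence with all $U_g$. We claim that $W$ is sub-Markov.

Let $\xi\in H$ be non-negative with $c=\int\xi\,d\nu<\infty$, and put $\eta=W\xi$. Since $I_1(\xi)\geq-c$, the function $\eta$ is real and $I_1(\eta)\geq-c$. Let $\nu(B)<\infty$. Taking the conditional expectation given the restriction of $\omega$ to $B$, we get
\[
\int_B\eta\,d\omega-\int_B\eta\,d\nu\geq-c\quad\hbox{almost surely.}
\]
If $\nu(B)>0$, then $\omega(B)$ is unbounded, so $\eta$ cannot be bounded above by a negative constant on $B$. Hence $\eta\geq0$. Also, $\omega(B)=0$ with positive probability, so $\int_B\eta\,d\nu\leq c$. As $B$ was arbitrary, the claim follows.

Now let $S\in C(T)$, and take for $J$ the Koopman operator of $S$. Then $W$ is unitary, so Lemma~\ref{L:wc}(i) gives $g_i\in\Gamma$ with $U_{g_i}\to W$ strongly. The Koopman operators of $(g_i)_*$ converge strongly to the unitary operator $\widetilde W$. Since ${\rm Aut}(\mu)$ is closed in the unitary group, $(g_i)_*$ converges to some $S'\in{\rm Aut}(\mu)$. The Koopman operators of $S$ and $S'$ agree on $K_1$, so $S=S'$ by point 1. We have shown that
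\begin{equation}\label{E:cent}
C(T)={\rm closure}(\{g_*\colon g\in\Gamma\}).
\end{equation}

Next, let $\mathcal A$ be a $\sigma$-algebra with $T\mathcal A=\mathcal A$, and take for $J$ the conditional expectation onto $\mathcal A$. Then $W$ is an orthogonal projection, so $W=I$ or $W=0$ by Lemma~\ref{L:wc}(ii). If $W=I$, then $\mathcal A$ is the full $\sigma$-algebra by point 1. Suppose that $W=0$ and that $\mathcal A$ is not trivial. Since $J$ leaves each $K_n$ invariant, there are $n\geq1$ and a non-zero, real, $\mathcal A$-measurable function $\Phi=I_n(\phi)$. Let $\nu(B)<\infty$. As $W=0$, the conditional expectation of $\omega(B)$ onto $\mathcal A$ is the constant $\nu(B)$, so
\[
\mathbb E\big[\Phi^2\,\omega(B)\big]=\nu(B)\,\mathbb E[\Phi^2].
\]
On the other hand, points 2 and 3 and the orthogonality of $K_n$ and $K_{n-1}$ give
\[
\mathbb E\big[\Phi^2\,\omega(B)\big]=\nu(B)\,\mathbb E[\Phi^2]+n^2(n-1)!\int_B\|\phi(x,\cdot)\|^2\,d\nu(x).
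\]
Since $B$ was arbitrary, $\phi=0$, a contradiction. Thus, $T$ is prime.

It remains to identify $EC(T)$. Let $g\in\Gamma$ be such that $\theta=\|Q_0U_gQ_0\|>2/3$. We apply Lemma~\ref{L:comp}(iii) with $n=0$. Since $\Delta_0=\{0\}$ and $|p(v_k)|\leq1/r_k$ for all $k$, we obtain
\[
|p(g)|\leq\sum_k\frac{|a_k|}{r_k}\leq-\log\prod_k\Big(1-\frac{|a_k|}{r_k}\Big)=-\log\theta.
\]
Together with \eqref{E:top}, this shows that $g_*\mapsto p(g)$ is a well defined continuous homomorphism. A continuous homomorphism from a dense subgroup of a Polish group into a Polish group extends continuously to the whole group. So, by \eqref{E:cent}, our homomorphism extends to $C(T)$. The extension vanishes at $T$, and therefore induces a continuous homomorphism
\[
\alpha\colon EC(T)\to A,\qquad\alpha\big(g_*\langle T\rangle_c\big)=p(g).
\]

To find its inverse, let $V$ be a neighborhood of the identity in $C(T)$. By \eqref{E:top}, there are unit vectors $\xi_1,\dots,\xi_s\in H$ and an integer $r\geq2$ such that $g_*\in V$ whenever $\|U_g\xi_i-\xi_i\|^2<3/r$ for all $i\leq s$. Suppose that $|p(g)|\leq1/r$, and write $g=lz+d$ with $d\in D$. The triple $(d,r,0)$ is admissible. Along the indices $k$ at which it is listed, Lemma~\ref{L:comp}(ii) gives $U_{v_k}\to(1-1/r)I$ weakly, so
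\[
\|U_{v_k}\xi_i-\xi_i\|^2\to2/r\quad\hbox{for each }i\leq s.
\]
Hence $(v_k)_*\in V$ for one of these $k$, and
\[
g_*=(v_k)_*\,T^{\,l-m_k}\in V\langle T\rangle_c.
\]
It follows that $p(g)\mapsto g_*\langle T\rangle_c$ is a well defined continuous homomorphism from $p(\Gamma)$ to $EC(T)$. It extends to a continuous homomorphism $\beta\colon A\to EC(T)$. Both $\alpha\circ\beta$ and $\beta\circ\alpha$ are the identity on dense sets, and hence everywhere. Thus, $\alpha$ is a topological isomorphism.
\end{proof}

For Corollary~\ref{C:main}(ii), we need a restriction that holds for all essential centralizers. Its proof uses the following result of Haagerup \cite[Section 3]{Ha}:

\smallskip

\noindent the automorphism group of a von Neumann algebra, with the topology of pointwise norm convergence on the predual, has a faithful strongly continuous unitary representation.

\begin{lemma}\label{L:obs}
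For each $T\in{\rm Aut}(\mu)$, the group $EC(T)$ has a continuous unitary representation whose kernel is contained in the center of $EC(T)$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the von Neumann algebra generated by the Koopman operators of the elements of $C(T)$. Conjugation by these operators defines a homomorphism from $C(T)$ to the automorphism group of $\mathcal N$. It is continuous for the topology above, since vector functionals span a norm dense subspace of the predual. Its kernel is the center $Z$ of $C(T)$, which contains $\langle T\rangle_c$. Composing with Haagerup's representation, we obtain a continuous unitary representation of $EC(T)$ with kernel $Z/\langle T\rangle_c$. This kernel is central.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
(i) If $T$ has simple spectrum, then the operators commuting with its Koopman operator commute with each other, so $EC(T)$ is abelian. The converse is Theorem~\ref{T:main}.

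(ii) One implication is Theorem~\ref{T:main}. For the other, suppose that $\mathcal V$ contains a non-abelian group. Then it contains a countable non-abelian group $G$, which we take with the discrete topology.

Let $\varphi$ be a non-zero submeasure on a countable algebra of sets that is {\em pathological}, that is, it majorizes no non-zero finitely additive measure; such submeasures exist by \cite{HC}. The simple $G$-valued functions measurable with respect to this algebra form a countable group, which carries the bi-invariant pseudometric $\varphi(\{f\neq f'\})$. Its Hausdorff completion $L_0(\varphi,G)$ is a Polish group. It contains $G$, so it is not abelian. It satisfies all laws of $G$, so it belongs to $\mathcal V$. We use the following theorem of Schneider and Solecki \cite[Theorem A]{SS}:

\smallskip

\noindent if $\varphi$ is pathological, then all continuous unitary representations of $L_0(\varphi,G)$ are trivial.

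\smallskip

\noindent By Lemma~\ref{L:obs}, $L_0(\varphi,G)$ is not an essential centralizer.

(iii) Let SB be the standard Borel space of closed linear subspaces of $C[0,1]$. Ferenczi, Louveau, and Rosendal \cite{FLR} proved that

\smallskip

\noindent every analytic equivalence relation is Borel reducible to linear isomorphism on SB.

\smallskip

\noindent Two real Banach spaces are linearly isomorphic if and only if they are isomorphic as topological groups. So it suffices to carry out the construction of Theorem~\ref{T:main} for $A\in{\rm SB}$ in a Borel way.

Choose Borel maps $x_i\colon{\rm SB}\to C[0,1]$ such that $\{x_i(A)\colon i\in\mathbb N\}$ is a dense subset of $A$. Let $p$ send the $i$-th generator of $D$ to $x_i(A)$, and let $|a|=\min(\|a\|,1/2)$. Admissibility of a given triple is then a Borel condition on $A$. Fix a list in which every triple appears infinitely often, and obtain $(d_k,r_k,j_k)$ by deleting the triples that are not admissible. The finite sets $C_k$ and $F_k$ are now Borel functions of $A$.

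The random variables $\omega(g[0]_n)$, for $g\in\Gamma$ and $n\geq0$, generate the $\sigma$-algebra of $Y$. They identify $T$ with a fixed shift map on $\mathbb N^{\Gamma\times\mathbb N}$, taken with an atomless invariant measure $\mu_A$. The finite dimensional distributions of $\mu_A$ are determined by the $\nu$-measures of finite Boolean combinations of the sets $g[0]_n$, and each of these is computed from finitely many $C_k$ and $F_k$. So $A\mapsto\mu_A$ is Borel. Identify $\mathbb N^{\Gamma\times\mathbb N}$ with a Borel subset of $[0,1]$. The distribution function of $\mu_A$ is then an isomorphism between $\mu_A$ and Lebesgue measure that depends on $A$ in a Borel way. Conjugating the shift by it gives the required Borel map.
\end{proof}

\end{document}
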